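\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\De}{\Delta}
\newcommand{\tDn}{\widetilde{\Delta}_n}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lax}{\lessapprox}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Bj\"orner's number-theoretic complexes]
{A short route to the Betti numbers of Bj\"orner's number-theoretic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The squarefree integers up to $n$ form a simplicial complex $\De_n$, and all
integers up to $n$ form a CW complex $\tDn$. Bj\"orner showed that both are
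homotopy equivalent to wedges of spheres and estimated their Betti numbers.

We give a simpler proof that uses only textbook tools. One collapse handles
both complexes, and it improves the estimate for $\tDn$ to
$$\sum\be_k(\tDn)=\frac n3+O(\log n).$$
Bj\"orner's estimate
$$\sum\be_k(\De_n)=\frac{2n}{\pi^2}+O(n^\theta),\qquad \theta>\frac{17}{54},$$
rests on a theorem of Jia that assumes the Riemann Hypothesis. We prove it
under the same hypothesis, without quoting that theorem, from a single large
sieve inequality. We do not prove it unconditionally, and we show that an
unconditional proof would exclude zeros of $\zeta(s)$ from the strip
$17/27<\Re s<20/27$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be the M\"obius function and let $\Omega(m)$ count the prime factors
of $m$ with multiplicity. Both the Prime Number Theorem and the Riemann
Hypothesis (RH) can be phrased as bounds for either of the sums
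$$\sum_{m\le n}\mu(m),\qquad \sum_{m\le n}(-1)^{\Omega(m)}.$$
Bj\"orner \cite{Bj} viewed these sums, up to sign, as reduced Euler
characteristics. The first belongs to the simplicial complex $\De_n$ whose
faces are the sets of primes with product at most $n$. The second belongs to a
CW complex $\tDn\supseteq\De_n$ with one cell for each integer in $[2,n]$,
which is defined in Section 2. Write $\be_k$ for the rank of the $k$-th reduced
homology group. We prove his main results in the following form.

\begin{thm}\label{main} Let $n\ge2$.
\begin{itemize}
\item[(a)] Each of $\De_n$ and $\tDn$ is homotopy equivalent to a wedge of
spheres.
\item[(b)] We have
$$\sum_k\be_k(\De_n)=\frac{2n}{\pi^2}+O(n^\theta)$$
for $\theta=1/2$ and, if RH holds, for every $\theta>17/54$.
\item[(c)] We have
$$\sum_k\be_k(\tDn)=\frac n3+O(\log n).$$
\item[(d)] If $k\ge0$ is fixed and $n\to\infty$, then
$$\be_k(\De_n)\sim\frac{n}{2\log n}\,\frac{(\log\log n)^k}{k!}.$$
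\end{itemize}
\end{thm}

Two parts differ from what is printed in \cite{Bj}. There (b) appears for all
$\theta>17/54$ with no hypothesis. Its proof, however, quotes Jia's estimate
\cite{Jia} for the number of squarefree integers, and that estimate assumes RH.
So Theorem \ref{main} contains what the argument of \cite{Bj} establishes, but
\emph{we do not prove the unconditional statement printed there}. Section 4
shows that it would settle an open problem about the zeros of $\zeta(s)$. Part
(c) appears in \cite{Bj} with the error $O(n^\theta)$, $\theta>22/27$, as a
consequence of (b). Our version is sharper and needs no hypothesis.

The proof in \cite{Bj} draws on the theory of shifted complexes \cite{BK}, on a
splitting of $\tDn$ obtained through homotopy colimits, and on counting
theorems of Landau and Jia. None of these is quoted here. In Section 3 we
collapse one contractible subcomplex and read off the Betti numbers of both
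complexes. For $\De_n$ this subcomplex is the star of the vertex $2$, and the
argument is known: it is the one for near-cones in \cite{BK} and for quota
complexes in Pakianathan and Winfree \cite{PW}. Knill \cite{Kn} gives a
Morse-theoretic account of $\De_n$. The additional observation here is that the
parity of the exponent of $2$ does the same job in $\tDn$.

The real difficulty is the exponent $17/54$, to which Sections 5 and 6 are
devoted. Under RH, Montgomery and Vaughan \cite{MV} reduced the counting of
squarefree integers to exponential sums and obtained $9/28$. This was lowered
to $8/25$ by Graham \cite{Gr}, to $7/22$ by Baker and Pintz \cite{BP}, to
$17/54$ by Jia \cite{Jia}, and to $11/35$ by Liu \cite{Liu}. We keep the
reduction of \cite{MV} and claim no new exponent. What we offer is a short
proof. One inequality, Proposition \ref{sieve}, covers every bilinear sum that
arises from Vaughan's identity, and the remaining sums need only the second
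derivative test.

The ingredients have earlier sources. Grouping frequencies into short intervals
before applying Cauchy's inequality is a device of Heath-Brown \cite{HB}, and
the spacing count in Lemma \ref{bilinear} is that of Fouvry and Iwaniec
\cite{FI}. Lemma \ref{fourth} is a discrete form of the fourth moment argument
of Carleson and Sj\"olin \cite{CS} and H\"ormander \cite{Ho1}. Guth and Maynard
\cite{GM} also improve on a mean value theorem by finding cancellation in a
Gram matrix after Poisson summation. We do not assert that Proposition
\ref{sieve} has no counterpart among the estimates in \cite{Jia,Liu}.

\section{Preliminaries}

We begin with the construction of $\tDn$, following \cite{Bj,BV}. Fix a CW
complex with one cell in each dimension, such that the closure $c^j$ of the
$j$-cell is the $j$-skeleton and is $(j-1)$-connected. Take a copy $\{c_p^j\}$
for each prime $p$. For $m=p_1^{e_1}\cdots p_r^{e_r}>1$ form the join
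$$c(m)=c_{p_1}^{e_1-1}*\cdots*c_{p_r}^{e_r-1}.$$
It has one open cell of dimension $\Omega(d)-1$ for each divisor $d>1$ of $m$.
The complex $\tDn$ is the union of the $c(m)$ for $2\le m\le n$, where the
cells indexed by the same $d$ are identified. The union over squarefree $m$
alone is $\De_n$.

If $j$ is even then $c^j$ is contractible. This is clear for $j=0$. For
$j\ge2$ the space is simply connected, its reduced homology is free and
concentrated in degree $j$, and its reduced Euler characteristic is $0$.

Next comes some notation. Put $e(t)=e^{2\pi it}$ and
$\psi(t)=t-\lfloor t\rfloor-\frac12$. Under a summation sign, $m\sim M$ means
$M\le m<2M$. A set of reals is \emph{$\delta$-separated} if any two of its
points are at least $\delta$ apart. Besides the Prime Number Theorem and the
formulas of Poisson and Perron, we use the following standard facts.

\begin{itemize}
\item[(F1)] \cite[Prop.~0.17]{Ha} If $A$ is a contractible subcomplex of a CW
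complex $X$, then $X\simeq X/A$.
\item[(F2)] (Erd\H os--Tur\'an and Koksma; \cite[Ch.~2]{KN}) For reals
$x_1,\dots,x_J$ and $H\ge1$,
$$\sum_j\psi(x_j)\ll\frac JH+\sum_{h\le H}\frac1h\Bigl|\sum_je(hx_j)\Bigr|.$$
\item[(F3)] (van der Corput; \cite[Thm.~5.9]{Ti}) If $|f''|\asymp\lambda$ on an
interval of length at most $N$, where $N\ge1$, then the sum of $e(f(n))$ over
that interval is $\ll N\lambda^{1/2}+\lambda^{-1/2}$.
\item[(F4)] \cite[Thms.~7.7.1, 7.7.5]{Ho2} Let $w$ be a fixed smooth function
of compact support in $\R^d$, and let $\lambda>0$. Let $\phi$ be real and
smooth near that support, with derivatives of each order $O(1)$. If
$|\nabla\phi|\gg1$ there, then $\int w\,e(\lambda\phi)\ll(1+\lambda)^{-2}$. If
instead $d=1$, and $\phi$ is as above with $\phi''\gg1$ on an interval
containing the support and a point $y_0$ with $\phi'(y_0)=0$, then
$$\int w\,e(\lambda\phi)=
\frac{w(y_0)\,e(\lambda\phi(y_0)+\frac18)}{(\lambda\phi''(y_0))^{1/2}}
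+O(\lambda^{-3/2}).$$
\item[(F5)] \cite[\S14.2]{Ti} Assume RH and let $\eps>0$. Then
$\zeta(s)\ll(2+|\Im s|)^\eps$ for $\Re s\ge\frac12$, $|s-1|\ge\eps$. The same
bound holds for $1/\zeta(s)$ when $\Re s\ge\frac12+\eps$.
\end{itemize}

Let $\si(x)$ be the number of positive squarefree integers up to $x$.

\begin{thm}\label{sqf}
We have $\si(x)=6x/\pi^2+O(x^\theta)$ for $\theta=1/2$ and, if RH holds, for
every $\theta>17/54$.
\end{thm}

The case $\theta=1/2$ is immediate from
$\si(x)=\sum_{d\le\sqrt x}\mu(d)\lfloor x/d^2\rfloor$. The other case is Jia's
theorem, and we prove it in Section 6.

\section{The complexes $\De_n$ and $\tDn$}

Call a positive integer \emph{plain} if the exponent of $2$ in it is even. A
squarefree integer is plain exactly when it is odd. The following theorem
contains Theorem \ref{main}(a).

\begin{thm}\label{wedge}
For $n\ge2$ we have
$$\tDn\simeq\bigvee_mS^{\Omega(m)-1},$$
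where $m$ runs over the plain integers in $(n/2,n]$. The same holds for
$\De_n$, with $m$ restricted to squarefree integers.
\end{thm}

\begin{proof}
Let $X$ be either complex, and consider only the integers that index its cells.
Let $A$ be the union of the $c(m)$ with $m$ not plain. Each of these is
contractible, because it has a join factor $c_2^j$ with $j$ even. They form a
nonempty family closed under intersection, since
$c(m)\cap c(m')=c(\gcd(m,m'))$. By (F1), the union of two contractible
subcomplexes with contractible intersection is contractible. Induction on the
number of members in a union now shows that $A$ is contractible.

A plain $m\le n/2$ divides $2m$, so its cell lies in $A$. A plain $m>n/2$ has
no proper multiple up to $n$, so its cell lies neither in $A$ nor in the
boundary of another cell. Hence $X/A$ is the stated wedge, and (F1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b),(c)]
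Let $\tilde b(x)$ count the plain integers in $(x/2,x]$, and let $b(x)$ count
the squarefree ones among them. The two sums of Betti numbers are $\tilde b(n)$
and $b(n)$. The integers that are not plain are the doubles of the plain ones.
So for $x\ge1$, with $\theta$ as in Theorem \ref{sqf},
\begin{align*}
\tilde b(x)+\tilde b(x/2)&=\lfloor x\rfloor-\lfloor x/2\rfloor=x/2+O(1),\\
b(x)+b(x/2)&=\si(x)-\si(x/2)=3x/\pi^2+O(x^\theta).
\end{align*}
Thus $E(x)=\tilde b(x)-x/3$ satisfies $E(x)=-E(x/2)+O(1)$, and
$E(x)=b(x)-2x/\pi^2$ satisfies $E(x)=-E(x/2)+O(x^\theta)$. Iterating until the
argument drops below $1$ gives $O(\log n)$ and $O(n^\theta)$, respectively.
\end{proof}

For the individual Betti numbers we use logarithmic weights, as in
\cite[\S22.18]{HW}.

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $D_k$ be the set of odd squarefree integers with $k$ prime factors, and let
$g(x)=\sum_{d\in D_k,\,d\le x}1/d$. Then $g(x)\sim(\log\log x)^k/k!$. Indeed,
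for $k\ge1$, expand $(\sum_{2<p\le u}1/p)^k$ with $u=x$ for an upper bound and
with $u=x^{1/k}$ for a lower bound. Terms with a repeated prime are negligible,
because $\sum p^{-2}$ converges. Now
$$\sum_{\substack{m\in D_{k+1}\\ m\le x}}\log m
=\sum_{\substack{d\in D_k\\ d\le x}}\ \sum_{\substack{p\le x/d\\ p\nmid2d}}\log p .$$
The inner sum omits at most $k+1$ primes. By the Prime Number Theorem it is
always $O(x/d)$, and it is $(1+o(1))x/d$ uniformly for $d\le\sqrt x$. As
$g(\sqrt x)\sim g(x)$, the whole sum is asymptotic to $x(\log\log x)^k/k!$.
Subtract its value at $n/2$ from its value at $n$. By Theorem \ref{wedge}, what
is left has $\be_k(\De_n)$ terms, each equal to $\log n+O(1)$.
\end{proof}

\begin{rem}
The Euler characteristics of both complexes are $o(n)$, by the Prime Number
Theorem. Hence, as noted in \cite{Bj}, the even and the odd dimensions each
carry asymptotically half of the sums in (b) and (c).
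\end{rem}

\section{A number-theoretic consequence}

This section explains the hypothesis in Theorem \ref{main}(b). It is not used
later.

\begin{prop}
Suppose that $\sum_k\be_k(\De_n)=2n/\pi^2+O(n^\theta)$ for every
$\theta>17/54$. Then $\zeta(s)\ne0$ for $17/27<\Re s<20/27$.
\end{prop}

\begin{proof}
An odd squarefree $m$ is counted by $b(x)$ when $m\le x<2m$. Hence
$b(x)=b(\lfloor x\rfloor)$, and for $\Re s>1$
$$s\int_1^\infty b(x)x^{-s-1}\,dx=
\frac{1-2^{-s}}{1+2^{-s}}\cdot\frac{\zeta(s)}{\zeta(2s)}.$$
So the assumption implies that $\zeta(s)/\zeta(2s)$ has no pole in
$17/54<\Re s<1$. If $\rho$ is a zero in the stated strip, then $\rho/2$ must be
a zero too. By the functional equation so is $1-\rho/2$, which lies in the
strip again. Repeating this gives zeros that converge to $2/3$. But
$\zeta(2/3)\ne0$.
\end{proof}

To our knowledge it is open whether this strip is free of zeros. The recently
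announced zero-free half-plane $\Re s>7/8$ of \cite{OA} does not meet it.

\section{A large sieve inequality}

Everything in this section is unconditional. Put $I=[1/32,\,27]$. A
$1/L$-separated subset of $I$, where $L\ge1$, has $O(L)$ elements.

\begin{lem}\label{fourth}
Let $L,P\ge1$, and let $U\subset I$ be $1/L$-separated. Then
$$\int_P^{3P}\!\!\int_0^{28}\Bigl|\sum_{u\in U}e\bigl(\rho(u+v)^{-2/3}\bigr)\Bigr|^4
dv\,d\rho\ll\frac{(P+L)^2}{P}\,|U|\,L\log^3 2L .$$
\end{lem}

\begin{proof}
Majorize the domain by $w(\rho/P,v)$, where $w\ge0$ is a fixed smooth function
supported in $[1/2,4]\times[-1/64,29]$, and expand the fourth power. A
quadruple $u_1,\dots,u_4$ contributes
\begin{equation}\label{osc}
P\iint w(r,v)\,e(Pr\Psi(v))\,dr\,dv,\qquad \Psi(v)=y_1+y_2-y_3-y_4,
\end{equation}
where $y_i=(u_i+v)^{-2/3}$. By symmetry we may assume that $u_1$ is the largest
$u_i$, so that $y_1$ is the smallest $y_i$. Put $Q=(y_3-y_1)(y_4-y_1)$ and
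$y_5=y_3+y_4-y_1$, and note that $y_1,\dots,y_5\asymp1$. For fixed
$\kappa\ne0,1$ the mean value theorem gives
$$y_1^\kappa+y_2^\kappa-y_3^\kappa-y_4^\kappa
=(y_2^\kappa-y_5^\kappa)+(y_5^\kappa-y_3^\kappa-y_4^\kappa+y_1^\kappa)
=c\,\Psi+c'Q,$$
with $|c|\asymp|c'|\asymp1$. For $\kappa=-3/2$ the left side is
$u_1+u_2-u_3-u_4$. Therefore
$$|\Psi|+|Q|\asymp\eta,\quad\text{where}\quad
\eta=|u_1+u_2-u_3-u_4|+|u_1-u_3|\,|u_1-u_4|.$$
For $\kappa=1+3j/2$ the left side is a nonzero constant multiple of
$\Psi^{(j)}(v)$. Therefore $\Psi^{(j)}\ll_j\eta$ and $|\Psi|+|\Psi'|\asymp\eta$.
If $\eta>0$, we may thus apply (F4) to the phase $r\Psi(v)/\eta$. In all cases
\eqref{osc} is
$$\ll\frac{P}{(1+P\eta)^2}\le
\frac{P}{(1+P|u_1+u_2-u_3-u_4|)\,(1+P|u_1-u_3||u_1-u_4|)}.$$
The first factor in the denominator has reciprocal sum $\ll1+(L/P)\log2L$ over
$u_2$. The second has reciprocal sum $\ll L+(L^2/P)\log^22L$ over $u_3,u_4$,
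where the term $L$ accounts for $u_1\in\{u_3,u_4\}$. Summing over $u_1$
finishes the proof.
\end{proof}

\begin{lem}\label{cuberoot}
Let $Y\ge1$ and $1\le L\ll Y^{3/5}$. Let $U,V\subset I$ be $1/L$-separated, put
$Z=|U|+|V|$, and let $|a_u|,|b_v|\le1$. Then
$$B=\sum_{u\in U}\sum_{v\in V}a_ub_v\,e\bigl(Y(u+v)^{1/3}\bigr)
\ll Z\,L^{1/2}Y^{1/5}\log2L .$$
\end{lem}

\begin{proof}
The claim is trivial for bounded $Y$, so assume $Y\ge3L$. Put $R=Y^{3/5}$. Cut
$I$ into $O(Y^{2/5})$ intervals of length at most $Y^{-2/5}$, and apply
Cauchy's inequality in $u$ and in the interval containing $v$. This gives
\begin{equation}\label{cauchy}
|B|^2\ll ZY^{2/5}\Bigl(ZL+\sum_{0<v_1-v_2\le Y^{-2/5}}|S(v_1,v_2)|\Bigr),
\end{equation}
where $v_1,v_2\in V$ and
$S(v_1,v_2)=\sum_{u}e\bigl(Y(u+v_1)^{1/3}-Y(u+v_2)^{1/3}\bigr)$.

To such a pair attach $\rho_0=Y(v_1-v_2)/3\in[1,R]$, $v_0=(v_1+v_2)/2$, and the
box $[\rho_0,\rho_0+1]\times[v_0,v_0+1/R]$. A point of the box determines $v_1$
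and $v_2$ up to $O(1/R)$. Since $L\ll R$, each point lies in $O(1)$ boxes. For
$(\rho,v)$ in the box, Taylor's formula at $v_0$ shows that
$$\frac{d}{du}\Bigl(Y(u+v_1)^{1/3}-Y(u+v_2)^{1/3}-\rho(u+v)^{-2/3}\Bigr)
\ll Y(v_1-v_2)^3+1\ll1$$
on $I$. So partial summation gives
$$S(v_1,v_2)\ll S^*(\rho,v)=\int_0^{28}
\Bigl|\sum_{u\in U,\ u\le\xi}e\bigl(\rho(u+v)^{-2/3}\bigr)\Bigr|\,d\xi .$$
By H\"older's inequality, $S^*$ also obeys the fourth moment bound of Lemma
\ref{fourth}.

Let $P\le R$ be a power of $2$. There are $O(ZLP/Y)$ pairs with
$P\le\rho_0<2P$, and each box has area $1/R$. Average over the boxes and apply
H\"older's inequality. These pairs contribute to the sum in \eqref{cauchy} an
amount
$$\ll R\Bigl(\frac{ZLP}{YR}\Bigr)^{3/4}\Bigl(\frac{R^2ZL}{P}\Bigr)^{1/4}\log2L
=ZL\Bigl(\frac PR\Bigr)^{1/2}\log2L .$$
Summing over $P$ yields $|B|^2\ll Z^2LY^{2/5}\log2L$.
\end{proof}

The classical large sieve gives the next bound with $T$ in place of
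$T^{6/5}\delta^{-1/2}\log 2T$. We gain because the points are far apart.

\begin{prop}\label{sieve}
Let $N,T\ge1$ and $\delta\ge T^{2/5}$. Let $W$ be a $\delta$-separated subset
of an interval of length $T$, and let $|a_t|\le1$. Then
$$\sum_{n\sim N}\Bigl|\sum_{t\in W}a_t\,e(tN^2/n^2)\Bigr|^2
\ll|W|\bigl(N+T^{6/5}\delta^{-1/2}\log2T\bigr).$$
\end{prop}

\begin{proof}
Fix a smooth $w\ge0$ that is supported in $[1/2,3]$ and equals $1$ on $[1,2]$.
Insert the weight $w(n/N)$, expand the square and apply Poisson summation. The
left side is then at most
$$N\sum_{\nu\in\Z}\ \sum_{t,t'\in W}a_t\overline{a_{t'}}
\int w(y)\,e\Bigl(\frac{t-t'}{y^2}+\nu Ny\Bigr)dy .$$
For $\nu=0$ the integral is $\ll(1+|t-t'|)^{-2}$, which contributes $O(N|W|)$.
The terms $\nu$ and $-\nu$ are complex conjugates, so let $\nu>0$.

Put $Y=\nu N/2$ and $s=(t-t')/Y$. The phase is $Y(2y+s/y^2)$, and (F4) shows
that the integral equals
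$$Y^{-1/2}w_1(s)\,e(3Ys^{1/3})+O(Y^{-3/2}),$$
where $w_1(s)=6^{-1/2}e(\frac18)s^{1/6}w(s^{1/3})$ is smooth and supported in
$[1/8,27]$. This is uniform in $s\in\R$. For $s\in[1/16,54]$ there is a
stationary point at $y=s^{1/3}$, and for other $s$ the derivative of the phase
has size $\asymp Y(1+|s|)$. The error terms contribute
$O(|W|^2)=O(|W|(1+T/\delta))$ in all, which is acceptable.

The main term vanishes unless $\delta/27\le Y\le8T$. Fix such a $Y$. For each
$j\in\Z$, take the $t'$ with $j\le32t'/Y<j+1$ and write $s=u+v$, where
$$u=\frac tY-\frac{j+2}{32},\qquad v=\frac{j+2}{32}-\frac{t'}Y .$$
Then $v\in I$, and only those $t$ with $u\in I$ matter. Each point of $W$
therefore takes part for $O(1)$ values of $j$. Fourier inversion separates $u$
and $v$ in $w_1(u+v)$ at bounded cost. Apply Lemma \ref{cuberoot} with $3Y$ in
place of $Y$ and with $L=27Y/\delta\ll Y^{3/5}$, and sum over $j$. The main
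term for this $\nu$ contributes
$$\ll NY^{-1/2}\,|W|\,(Y/\delta)^{1/2}Y^{1/5}\log2T
\ll N|W|\,T^{1/5}\delta^{-1/2}\log2T .$$
There are at most $16T/N$ such values of $\nu$.
\end{proof}

\section{Counting squarefree integers}

It remains to prove Theorem \ref{sqf} under RH. Let $x$ be large, and put
$$z=x^{1/54},\qquad y=z^{20}.$$
We write $A\lax B$ if $A\ll_\eps x^\eps B$ for every $\eps>0$. The goal is an
error $\lax z^{17}$. The two lemmas below do not use RH.

\begin{lem}\label{bilinear}
Let $1\le H\le z^3$, $\;1\le M,N\le z^{14}$ and $MN\le y$. If
$|a_m|,|b_n|\le1$, then
$$\sum_{h\sim H}\Bigl|\sum_{m\sim M}\sum_{n\sim N}a_mb_n\,
e\Bigl(\frac{hx}{m^2n^2}\Bigr)\Bigr|\lax Hz^{17}.$$
\end{lem}

\begin{proof}
By symmetry assume $M\le N$, so that $M\le z^{10}$. Put
$$\delta=\frac{x}{M^3N^2},\qquad T=\frac{z^{20}}M .$$
The bounds on $M$ and $MN$ give
$$\delta\ge z^{14}/M\ge T^{2/5},\qquad
T^{6/5}\delta^{-1/2}=NM^{3/10}z^{-3}\le N .$$
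The left side of the lemma can be written as
$\sum_nb_n\sum_ta_te(tN^2/n^2)$ with $|a_t|\le1$. Here $t$ runs over the
multiset of the numbers $hx/(mN)^2$, all of which lie in $(0,2HM\delta]$.

First restrict $t$ to a $\delta$-separated set $W$. Since $MN^2\le z^{34}$, the
range of $t$ is covered by $O(Hz^{34}/(MN^2))$ intervals of length $T$. Apply
Cauchy's inequality in $n$ and in these intervals, and then Proposition
\ref{sieve} in each interval. We get
\begin{equation}\label{layer}
\Bigl|\sum_{n\sim N}b_n\sum_{t\in W}a_te(tN^2/n^2)\Bigr|^2
\lax N\cdot\frac{Hz^{34}}{MN^2}\cdot N|W|=\frac{Hz^{34}}M\,|W| .
\end{equation}

Next we count the pairs of points at distance at most $\delta$. Such a pair
satisfies $|h/h'-(m/m')^2|\le4/(HM)$. Fix $a=\gcd(h,h')$ and $b=\gcd(m,m')$.
The fractions $h/h'$ are at most $A=(2H/a)^2$ in number and are
$1/A$-separated. The same holds for the $(m/m')^2$ with $B=(2M/b)^2$. So there
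are
$$\ll\min(A,B)+\frac{AB}{HM}\ll\frac{HM}{ab}$$
solutions. Summing over $a$ and $b$ gives $\lax HM$ pairs in all.

Cut the line into consecutive intervals of length $\delta$ and number the
points in each interval. Let $W_j$ consist of the points numbered $j$. An
interval that meets $W_j$ holds at least $j^2$ ordered pairs, so
$j^2|W_j|\lax HM$. Hence $\sum_j|W_j|^{1/2}\lax(HM)^{1/2}$. Each $W_j$ is the
union of two $\delta$-separated sets, and \eqref{layer} completes the proof.
\end{proof}

\begin{lem}\label{saw}
We have $\sum_{d\le y}\mu(d)\psi(x/d^2)\lax z^{17}$.
\end{lem}

\begin{proof}
Apply (F2) with $H=z^3$ to the numbers $x/d^2$, $d\le y$. Do this once with
multiplicities $1+\mu(d)$ and once with multiplicities $1$, and subtract. Since
$y/z^3=z^{17}$, it suffices to prove, for $f=1$ and for $f=\mu$, that
\begin{equation}\label{goal}
\sum_{h\sim H}\Bigl|\sum_{d\le y}f(d)\,e(hx/d^2)\Bigr|\lax Hz^{17}
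\qquad(1\le H\le z^3).
\end{equation}

Let $h<2z^3$ and $N\ge z^{14}$. By (F3), the sum of $e(hx/(mn)^2)$ over any
subinterval of $N\le n<2N$ is $\ll(hx)^{1/2}/(mN)+mN^2(hx)^{-1/2}$. Summing
over $m\le y/N$ and over dyadic $N$ gives
\begin{equation}\label{linear}
\sum_m\Bigl|\sum_{z^{14}<n\le y/m}e\Bigl(\frac{hx}{m^2n^2}\Bigr)\Bigr|
\lax\frac{(hx)^{1/2}}{z^{14}}+\frac{y^2}{(hx)^{1/2}}\ll z^{15}.
\end{equation}
The term $m=1$, together with the trivial bound for $d\le z^{14}$, settles
$f=1$.

For $f=\mu$, let $\mu_1$ be the restriction of $\mu$ to $[1,z^6]$ and let
$\mu_2=\mu-\mu_1$. Expanding $\mu_2*\mu_2*1$ gives Vaughan's identity
$$\mu=2\mu_1-(\mu_1*\mu_1)*1+\mu_2*(\mu_2*1).$$
The first term is bounded trivially. The other two give sums over $d=mn\le y$
with coefficients $a_m,b_n\lax1$. In the second term $m\le z^{12}$ and $b_n=1$,
so \eqref{linear} covers its part with $n>z^{14}$. In the third term
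$m,n>z^6$. Hence $m,n\le z^{14}$ in everything that remains.

Split what remains into dyadic ranges $m\sim M$, $n\sim N$ with $MN\le y$. For
positive integers $d$, the indicator of $d\le y$ equals
$\int K(\tau)d^{i\tau}d\tau$ with $\int|K|\ll\log y$. To see this, apply
Fourier inversion to the even trapezoid that is $1$ up to
$\log\lfloor y\rfloor$ and $0$ from $\log(\lfloor y\rfloor+1)$ on. This removes
the condition $mn\le y$, and Lemma \ref{bilinear} gives \eqref{goal}.
\end{proof}

The last step is the argument of Montgomery and Vaughan \cite{MV}.

\begin{proof}[Proof of Theorem \ref{sqf} under RH]
Apply Perron's formula to $1/\zeta(s+it)$, truncated at height $u$, and move
the contour to $\Re s=\frac12+\eps$. By (F5) this gives, for every $\eps>0$,
\begin{equation}\label{mobius}
\sum_{d\le u}\mu(d)d^{-it}\ll_\eps u^{1/2+\eps}(2+|t|)^\eps .
\end{equation}
By partial summation, $F(s)=\sum_{d>y}\mu(d)d^{-2s}$ is holomorphic for
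$\Re s>\frac14$, and $F(s)\lax y^{-1/2}$ for $\frac12\le\Re s\le2$,
$|\Im s|\le x$.

Now apply Perron's formula to $\zeta(s)F(s)$, truncated at height $x$, and move
the contour from $\Re s=1+\eps$ to $\Re s=\frac12$. The pole at $s=1$ gives
$xF(1)$. By (F5) the vertical side is $\lax x^{1/2}y^{-1/2}=z^{17}$. The
horizontal sides and the truncation error are negligible. Therefore
$$\sum_{d>y}\mu(d)\lfloor x/d^2\rfloor-x\sum_{d>y}\frac{\mu(d)}{d^2}\lax z^{17}.$$
For the remaining $d$, Lemma \ref{saw} and \eqref{mobius} give
$$\sum_{d\le y}\mu(d)\lfloor x/d^2\rfloor-x\sum_{d\le y}\frac{\mu(d)}{d^2}
=-\sum_{d\le y}\mu(d)\Bigl(\psi(x/d^2)+\frac12\Bigr)\lax z^{17}.$$
Adding the two estimates, we find $\si(x)-x/\zeta(2)\lax z^{17}=x^{17/54}$.
\end{proof}

\end{document}
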